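\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lct}{lct}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Mixed \L ojasiewicz exponents by counting generators]
{Mixed multiplicities and mixed \L ojasiewicz exponents by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bivi\`a-Ausina and Fukui that bounds a quotient of mixed multiplicities by a product of mixed \L ojasiewicz exponents. A count of generators replaces Rees' multiplicity theorem. Integral closures are not needed, and the proof works in every Noetherian local ring. We also derive their formulas for generic sections of monomial ideals without toric resolutions, and their bi-Lipschitz invariance theorems without Rademacher's theorem.
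\end{abstract}

\maketitle

\section{Introduction}

In 1961, D.\,Rees \cite{Rees} proved the following theorem (see also \cite[Theorem 11.3.1]{HS}):
\begin{quote}
Let $A\subseteq B$ be ideals of finite colength of a quasi-unmixed Noetherian local ring. Then $e(A)=e(B)$ if and only if $A$ and $B$ have the same integral closure.
\end{quote}
M.\,Lejeune-Jalabert and B.\,Teissier \cite{LT} later described \L ojasiewicz exponents by means of integral closures. Together, these results express the \L ojasiewicz exponent of an ideal in terms of multiplicities. Starting from this expression, C.\,Bivi\`a-Ausina and S.\,Encinas \cite{B09,BE} defined the mixed \L ojasiewicz exponent $\LL_J(I_1,\dots,I_n)$ of $n$ ideals in a local ring of dimension $n$.

M.\,Hickel \cite{Hickel} showed that the multiplicity of an ideal of finite colength in an equicharacteristic regular local ring is at most the product of the \L ojasiewicz exponents of its generic linear sections. C.\,Bivi\`a-Ausina and T.\,Fukui extended this to two families of ideals in a quasi-unmixed local ring. Their main result on mixed multiplicities, \cite[Theorem 4.7]{BF}, is the inequality
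\begin{equation}\label{main}
\frac{e(I_1,\dots,I_n)}{e(J_1,\dots,J_n)}\leq
\prod_{i=1}^n\LL_{J_i}(\underbrace{I_i,\dots,I_i}_{i\text{ times}},J_{i+1},\dots,J_n).
\end{equation}
The purpose of this paper is to simplify its proof.

The proof in \cite{BF} descends through a chain of quotients by superficial elements. It compares the mixed exponents of each ring with those of the next. In each quotient, which must again be quasi-unmixed, Rees' theorem turns an equality of multiplicities into an integral dependence. The later treatment of the case $I_1=\dots=I_n$, $J_1=\dots=J_n$ in \cite[\S3]{B19} rests on the same propositions.

Both sides of \eqref{main} are defined by lengths, and we prove it by comparing lengths. What is needed is that $A\subseteq B$ and $e(A)=e(B)$ imply $e(AK)=e(BK)$ for every ideal $K$ of finite colength. This holds because high powers of $K$ can be approximated by ideals with a bounded number of generators. Apart from the formal properties of mixed multiplicities, the only result we quote for \eqref{main} is the Risler--Teissier formula for general sections, which \cite{BF} also uses. We keep from \cite{BF,B19} the plan of exchanging $I_i$ for $J_i$ one index at a time.

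In \S\ref{prel} we fix the definitions, and in \S\ref{ineq} we prove \eqref{main}. The last two sections are complements, which treat the results announced in the abstract of \cite{BF}. In \S\ref{mono} we compute the \L ojasiewicz exponents and log canonical thresholds of generic sections of monomial ideals. In \S\ref{bilip} we discuss bi-Lipschitz invariance. Results of \cite{BF} are numbered as in the arXiv version.

\section{Preliminaries}\label{prel}

Let $(R,\m)$ be a Noetherian local ring of dimension $n\geq1$. Ideals of finite colength are assumed to be proper, and $\ell$ denotes length.

\subsection{Mixed multiplicities}
The Samuel multiplicity of an ideal $I$ of finite colength is
$$e(I)=\lim_{t\to\infty}\frac{n!}{t^n}\,\ell(R/I^t).$$
The mixed multiplicity $e(I_1,\dots,I_n)$ of $n$ such ideals is a positive integer with the following properties (see \cite[\S17.4 and Lemma 17.5.3]{HS}):
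\begin{itemize}
\item it is symmetric, and $e(I,\dots,I)=e(I)$;
\item it is additive: $e(I_1I_1',I_2,\dots,I_n)=e(I_1,I_2,\dots,I_n)+e(I_1',I_2,\dots,I_n)$;
\item it is monotone: enlarging one of the ideals does not increase it.
\end{itemize}
The extension $R\to R[X]_{\m R[X]}$ preserves dimension and colengths, and hence mixed multiplicities. It allows us to make the residue field infinite.

\begin{thm}[Risler--Teissier \cite{Cargese}]\label{RT}
Suppose that $R/\m$ is infinite. Let $1\leq i\leq n$, let $J_{i+1},\dots,J_n$ be ideals of finite colength, and let $\mathcal F$ be a finite set of ideals of finite colength. For sufficiently general elements $g_j\in J_j$, chosen successively, the ring $S=R/\langle g_{i+1},\dots,g_n\rangle$ has dimension $i$ and
$$
e(K_1,\dots,K_i,J_{i+1},\dots,J_n)=e(K_1S,\dots,K_iS)
$$
for all $K_1,\dots,K_i\in\mathcal F$.
\end{thm}

This is \cite[Theorem 17.4.6]{HS} applied $n-i$ times, with the superficial elements given by \cite[Proposition 17.2.2]{HS}.

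\subsection{Mixed \L ojasiewicz exponents}

\begin{defn}[\cite{BE}, {\cite[\S3]{BF}}]
Let $I_1,\dots,I_n,J$ be ideals of finite colength. Then $\LL_J(I_1,\dots,I_n)$ is the infimum of the quotients $r/s$, where $r,s\in\Z_{\geq1}$ satisfy
\begin{equation}\label{def}
e(I_1^s,\dots,I_n^s)=e(I_1^s+J^r,\dots,I_n^s+J^r).
\end{equation}
\end{defn}

For each $s$, equality \eqref{def} holds when $r$ is large, so the infimum is finite. We write $\LL_J^{(i)}(I)=\LL_J(I,\dots,I,J,\dots,J)$, with $i$ copies of $I$, and $\LL_0^{(i)}(I)=\LL_\m^{(i)}(I)$.

\section{The inequality between mixed multiplicities and \L ojasiewicz exponents}\label{ineq}

In this section we prove \eqref{main}. The ring $R$ is not assumed to be quasi-unmixed.

\begin{lem}\label{count}
Let $A\subseteq B$ be ideals of finite colength with $e(A)=e(B)$. Then
$$e(K_1,\dots,K_{n-1},A)=e(K_1,\dots,K_{n-1},B)$$
for all ideals $K_1,\dots,K_{n-1}$ of finite colength.
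\end{lem}

\begin{proof}
We may suppose that $n\geq2$. Let $K=\langle x_1,\dots,x_q\rangle$ be an ideal of finite colength. For $p,t\geq1$, put $Q=\langle x_1^t,\dots,x_q^t\rangle^p$. Then
$$K^{(p+q)t}\subseteq Q\subseteq K^{pt},$$
where the first inclusion holds because $\sum_j\alpha_j=(p+q)t$ implies $\sum_j\lfloor\alpha_j/t\rfloor\geq p$. Whatever the value of $t$, the ideal $Q$ is generated by $q^p$ elements. Multiplication by these elements maps a direct sum of $q^p$ copies of $B^{pt}/A^{pt}$ onto $B^{pt}Q/A^{pt}Q$. Hence
\begin{align*}
\ell\big(R/(AK)^{pt}\big)\leq\ell(R/A^{pt}Q)
&=\ell(R/B^{pt}Q)+\ell(B^{pt}Q/A^{pt}Q)\\
&\leq\ell\big(R/(BK)^{(p+q)t}\big)+q^p\,\ell(B^{pt}/A^{pt}).
\end{align*}
Fix $p$, multiply by $n!/(pt)^n$ and let $t\to\infty$. We get
$$e(AK)\leq(1+q/p)^n\,e(BK)+q^p\big(e(A)-e(B)\big).$$
The last term is zero, so letting $p\to\infty$ gives $e(AK)\leq e(BK)$. Since $AK\subseteq BK$, we have $e(AK)=e(BK)$.

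Now take $K=K_1^{u_1}\cdots K_{n-1}^{u_{n-1}}$ with $u_j\in\Z_{\geq1}$. By additivity, $e(AK)$ and $e(BK)$ are polynomials in the $u_j$. Their coefficients of $u_1\cdots u_{n-1}$ are $n!\,e(K_1,\dots,K_{n-1},A)$ and $n!\,e(K_1,\dots,K_{n-1},B)$, so these numbers agree.
\end{proof}

\begin{thm}\label{mainthm}
Let $R$ be a Noetherian local ring of dimension $n\geq1$. Then \eqref{main} holds for all ideals $I_1,\dots,I_n,J_1,\dots,J_n$ of finite colength.
\end{thm}

\begin{proof}
We may assume that the residue field is infinite. For $0\leq i\leq n$, put $c_i=e(I_1,\dots,I_i,J_{i+1},\dots,J_n)$. The left side of \eqref{main} is $c_n/c_0$, so it suffices to bound $c_i/c_{i-1}$ by the $i$-th factor on the right.

Fix $i\geq1$ and write $E(K_1,\dots,K_i)=e(K_1,\dots,K_i,J_{i+1},\dots,J_n)$. Let $r,s$ satisfy the equality \eqref{def} that defines the $i$-th factor, and put $A=I_i^s$ and $B=I_i^s+J_i^r$. That equality and monotonicity give
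\begin{equation}\label{squeeze}
\begin{aligned}
s^{n-i}E(A,\dots,A)&=e(B,\dots,B,J_{i+1}^s+J_i^r,\dots,J_n^s+J_i^r)\\
&\leq s^{n-i}E(B,\dots,B)\leq s^{n-i}E(A,\dots,A).
\end{aligned}
\end{equation}
Let $S$ be the ring given by Theorem \ref{RT} for $\mathcal F=\{I_1,\dots,I_{i-1},A,B\}$. Then \eqref{squeeze} says that $e(AS)=e(BS)$. Lemma \ref{count}, applied in $S$, gives the second equality in
\begin{align*}
s\,c_i=E(I_1,\dots,I_{i-1},A)&=E(I_1,\dots,I_{i-1},B)\\
&\leq E(I_1,\dots,I_{i-1},J_i^r)=r\,c_{i-1}.
\end{align*}
Thus $c_i/c_{i-1}\leq r/s$, and we take the infimum over $r$ and $s$.
\end{proof}

In particular, $e(I)/e(J)\leq\LL_J^{(1)}(I)\cdots\LL_J^{(n)}(I)$ for any two ideals $I,J$ of finite colength.

\begin{rem}
The statement of Lemma \ref{count} is not new. It follows from Rees' theorem after completing $R$ and passing to its components of dimension $n$; see \cite{Cut} for a valuative form of that theorem in arbitrary local rings. The comparison of powers of $K$ with powers of $\langle x_1^t,\dots,x_q^t\rangle$ is the pigeonhole argument familiar from the theory of Frobenius powers. Our contribution is the use of this comparison to prove the lemma, and hence \eqref{main}, directly.

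The hypothesis of the lemma does not force integral dependence. In the ring $\C[[x,y,z]]/\langle xy,xz\rangle$, the ideals $A=\langle x^2,y,z\rangle$ and $B=\m$ both have multiplicity $1$. Reducing modulo $\langle y,z\rangle$ shows that $x$ is not integral over $A$.
\end{rem}

\section{Generic sections of monomial ideals}\label{mono}

In this section we recover \cite[Theorems 5.1 and 8.4, Corollary 5.2]{BF}. The toric resolutions used there are replaced by one observation: at a point of a generic $k$-dimensional subspace, at most $k-1$ coordinates are small compared with the norm. This is the description of a generic linear space known in tropical geometry (see \cite{AK}). For $k=n$, Theorem \ref{formulas}(i) is due to J.\,Howald \cite{Howald}, and logarithmic coordinates are a standard way to prove it (see \cite{Gue}).

Let $\OO_n$ be the ring of holomorphic germs at $0\in\C^n$. We write $u\lesssim v$ if $u\leq Cv$ near $0$ for some constant $C$, and $u\sim v$ if also $v\lesssim u$. Let $I$ be a nonzero proper ideal of $\OO_n$, generated by the components of a map $f$. By \cite{LT},
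\begin{equation}\label{crit}
h\in\overline I\quad\Longleftrightarrow\quad|h|\lesssim\|f\|.
\end{equation}
The number $\lct^{(k)}(I)$ is the supremum of those $s$ for which $\|f\|^{-2s}$ is integrable near $0$ on a generic linear subspace of dimension $k$. We put $\lct(I)=\lct^{(n)}(I)$.

For $a\in\R^n_{\geq0}$, let $|a|=\sum_ja_j$ and $a_{\min}=\min_ja_j$. Let $S^{(k)}$ be the set of those $a\in\R^n_{>0}$ with at least $n-k+1$ coordinates equal to $a_{\min}$. If $\overline I$ is generated by the monomials $x^\alpha$ with $\alpha$ in a finite set $G$, and $T\subseteq\{1,\dots,n\}$, we put
$$
d_a(I)=\min_{\alpha\in G}\langle a,\alpha\rangle,\qquad
o_T=\min\{|\alpha|:\alpha\in G,\ \alpha_j=0\text{ for all }j\in T\}.
$$
Thus $o_T$ is the order of $I$ on the subspace $\{x_j=0: j\in T\}$.

\begin{thm}\label{formulas}
Suppose that $\overline I$ is a monomial ideal, and let $1\leq k\leq n$.
\begin{enumerate}
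\item[(i)] We have $\displaystyle\lct^{(k)}(I)=\inf_{a\in S^{(k)}}\frac{|a|-(n-k)a_{\min}}{d_a(I)}$.
\item[(ii)] If $I$ has finite colength, then $\displaystyle\LL_0^{(k)}(I)=\max_{\#T=k-1}o_T=\max_{a\in S^{(k)}}\frac{d_a(I)}{a_{\min}}$.
\end{enumerate}
\end{thm}

\begin{proof}
On a generic subspace $L$ of dimension $k$, any $k$ of the $x_j$ form a coordinate system. So there is $c>0$ such that, among any $k$ coordinates of a point $x\in L$, one has modulus at least $c\|x\|$. Therefore $L\smallsetminus\{0\}$ is covered by the sets
$$L_T=\{x\in L\smallsetminus\{0\}:|x_j|\geq c\|x\|\text{ for all }j\notin T\},\qquad\#T=k-1.$$
To describe $L_T$, renumber so that $T=\{1,\dots,k-1\}$, and put $x_k=y_k$ and $x_j=y_jy_k$ for $j<k$. On $L_T$ we have $|y_j|\leq1/c$ for $j<k$. Conversely, by the choice of $c$, every point with $y_k\neq0$ and $|y_j|<c$ for all $j<k$ lies in $L_T$. On $L_T$ we also have $|x_j|\sim\|x\|\sim|y_k|$ for $j\geq k$, so \eqref{crit} gives
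\begin{equation}\label{psi}
\|f\|\sim\max_{\alpha\in G}|x^\alpha|\sim\psi(y):=\max_{\alpha\in G}|y_1|^{\alpha_1}\cdots|y_{k-1}|^{\alpha_{k-1}}|y_k|^{|\alpha|}.
\end{equation}
For $b\in\R_{\geq0}^{k-1}\times\R_{>0}$, put $a=(b_1+b_k,\dots,b_{k-1}+b_k,b_k,\dots,b_k)\in\R^n$. As $T$ and $b$ vary, $a$ runs through $S^{(k)}$.

(i): Rescaling the $y_j$ changes $\psi$ by a bounded factor. Hence $\|f\|^{-2s}$ is integrable near $0$ on $L_T$ if and only if $\psi^{-2s}|y_k|^{2k-2}$ is integrable on the unit polydisc. With $|y_j|=e^{-b_j}$, the latter integral is $(2\pi)^k\int e^{-2h(b)}\,db$, where
$$h(b)=b_1+\dots+b_{k-1}+kb_k-s\,d_a(I)=|a|-(n-k)a_{\min}-s\,d_a(I).$$
Let $\tau$ be the infimum in (i). If $0\leq s<\tau$, then $h(b)\geq(1-s/\tau)\sum_jb_j$ and the integral converges for every $T$. If $s>\tau$, then for some $T$ the continuous homogeneous function $h$ is negative on a nonempty open cone, and the integral diverges.

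(ii): We have $d_a(I)=\min_{\alpha\in G}(\sum_{j<k}b_j\alpha_j+b_k|\alpha|)\leq b_ko_T$, with equality when $b_j\geq b_ko_T$ for all $j<k$. So the two maxima have a common value $\nu\geq1$. By \eqref{psi}, $\|x\|^{o_T}\lesssim\|f\|$ on $L_T$, and $\|x\|^{o_T}\sim\|f\|$ on the line $y_1=\dots=y_{k-1}=0$. Thus $\|x\|^r\lesssim\|f\|^s$ on $L$ if and only if $r/s\geq\nu$.

It remains to translate this into multiplicities. Write $e_k(K)=e(K,\dots,K,\m,\dots,\m)$, with $k$ copies of $K$. Given $r$ and $s$, apply Theorem \ref{RT} to $\mathcal F=\{I^s,I^s+\m^r\}$, with generic linear forms defining $L$. Rees' theorem in $\OO_{L,0}$ (this is its only use in our proofs) and \eqref{crit} then show that
$$e_k(I^s)=e_k(I^s+\m^r)\quad\Longleftrightarrow\quad r/s\geq\nu.$$
By \eqref{squeeze}, the equality on the left follows from the equality \eqref{def} that defines $\LL_0^{(k)}(I)$. The two are equivalent when $r\geq s$, since then $\m^s+\m^r=\m^s$. As $\nu\geq1$, we conclude that $\LL_0^{(k)}(I)=\nu$.
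\end{proof}

\begin{rem}
The infimum in (i) is written as a minimum in \cite{BF}. It is attained when $I$ has finite colength: on $|a|=1$ the numerator is at least $k/n$, while $d_a(I)\to0$ as $a_{\min}\to0$. It is not attained for $I=\langle x_1\rangle$ and $k=n=2$.
\end{rem}

\begin{cor}[{\cite[Theorems 7.4 and 8.3]{BF}}]
Let $I$ be any proper ideal of $\OO_n$ with $V(I)\subseteq V(x_1\cdots x_n)$. Let $\theta_k$ be the infimum of those $\theta$ for which $|x_1\cdots x_n|^\theta\lesssim\|f\|$ on a generic subspace of dimension $k$. Then $\theta_k\lct^{(k)}(I)\geq k/n$. Equality holds if $k=n$ and $\overline I$ is monomial.
\end{cor}

\begin{proof}
By Theorem \ref{formulas}(i), $\lct^{(k)}(\langle x_1\cdots x_n\rangle)=k/n$. Comparing integrals gives $\lct^{(k)}(I)\geq k/(n\theta)$ for each such $\theta$. If $\overline I$ is monomial and $|x_j|=e^{-a_j}$, the same theorem gives $\|f\|\sim e^{-d_a(I)}\geq e^{-|a|/\lct(I)}=|x_1\cdots x_n|^{1/\lct(I)}$. Hence $\theta_n\leq1/\lct(I)$.
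\end{proof}

\section{Bi-Lipschitz invariance}\label{bilip}

In this section we note that \cite[Theorems 6.1, 6.2 and 7.3]{BF} do not require the differentiation of Lipschitz maps. In other respects we follow the arguments given there.

Let $\varphi$ denote a bi-Lipschitz homeomorphism germ of $(\C^n,0)$. Two germs $f,g:(\C^n,0)\to(\C,0)$ are \emph{bi-Lipschitz $\mathcal A$-equivalent} if $g\circ\varphi=\phi\circ f$ for some $\varphi$ and some bi-Lipschitz homeomorphism $\phi$ of $(\C,0)$. They are \emph{bi-Lipschitz $\mathcal K^*$-equivalent} if $g\circ\varphi=uf$, where $u$ and $1/u$ are Lipschitz. Two ideals, generated by the components of maps $f$ and $g$, are \emph{bi-Lipschitz equivalent} if $\|f\|\sim\|g\circ\varphi\|$ for some $\varphi$.

\begin{thm}
\textup{(i)} Bi-Lipschitz equivalent ideals have the same order, the same log canonical threshold and, if they have finite colength, the same \L ojasiewicz exponent.

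\textup{(ii)} Bi-Lipschitz $\mathcal A$-equivalent or $\mathcal K^*$-equivalent germs $f$ and $g$ have bi-Lipschitz equivalent Jacobian ideals. In particular, for isolated singularities, $\nabla f$ and $\nabla g$ have the same \L ojasiewicz exponent.
\end{thm}

\begin{proof}
(i): The order and the \L ojasiewicz exponent are the best exponents in $\|f\|\lesssim\|x\|^\theta$ and $\|x\|^\theta\lesssim\|f\|$, respectively, and $\|\varphi(x)\|\sim\|x\|$. Integrability is preserved because a Lipschitz map increases Lebesgue measure by at most a constant factor.

(ii): In both cases, for $x$ and $y$ near $0$,
$$|g(\varphi(y))-g(\varphi(x))|\lesssim|f(y)-f(x)|+|f(x)|\,\|y-x\|.$$
Divide by $\|\varphi(y)-\varphi(x)\|\sim\|y-x\|$ and take the upper limit as $y\to x$. This gives $\|\nabla g(\varphi(x))\|\lesssim\|\nabla f(x)\|+|f(x)|$. \L ojasiewicz's gradient inequality states that $|f|^\theta\lesssim\|\nabla f\|$ for some $\theta\in(0,1)$, so the last term can be dropped. By symmetry, $\|(\nabla g)\circ\varphi\|\sim\|\nabla f\|$.
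\end{proof}

\end{document}
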